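# A short proof of generic simplicity and non-vanishing for quantum graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkolaiko and Liu proved that, for generic edge lengths, a compact quantum graph with δ-type vertex conditions has simple spectrum unless it is a circle. They also proved that each eigenfunction is either non-zero at all non-Dirichlet vertices or supported on a single loop. We give a short proof of the full theorem from Sard's theorem and one integration by parts. It needs no induction on the graph, eigenvalue interlacing, operator perturbation theory or secular manifold. It also shows that the exceptional lengths have Lebesgue measure zero.

## 1. The theorem

Let $\Gamma$ be a finite connected graph with non-empty edge set $E$. Multiple edges and looping edges are allowed. Given $\ell\in(0,\infty)^E$, identify each edge $e$ with $[0,\ell_e]$.

Every edge has two *ends*. For a function $f$ that is smooth on each edge, let $f(j)$ be its value at the end $j$, and let $\partial f(j)$ be its derivative there, taken into the edge.

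Fix a coupling $\alpha_v\in\mathbb R\cup\{\infty\}$ at each vertex, with $\infty$ allowed only at vertices of degree one. The *vertex conditions* at $v$ say that $f(j)$ has a common value $f(v)$ for all ends $j$ at $v$, and that

$$\sum_{j\text{ at }v}\partial f(j)=\alpha_v f(v). \tag{1}$$

For $\alpha_v=\infty$ (a *Dirichlet vertex*), condition (1) means $f(v)=0$.

With these conditions, $-d^2/dx^2$ is self-adjoint and has discrete spectrum [2]. Its eigenfunctions are the non-zero, complex-valued, edgewise solutions of $-f''=\lambda f$, with $\lambda\in\mathbb R$, that satisfy the vertex conditions.

A *cycle* is a simple closed path, possibly with only one or two edges. A *circle* is a graph consisting of one cycle with all couplings zero. A *loop* of $\Gamma$ is a cycle whose vertices, with at most one exception, have degree two in $\Gamma$ and coupling zero. These are the "pure loops" of [4].

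Call a set *negligible* if it is contained in a countable union of compact sets of Lebesgue measure zero. A compact null set is nowhere dense. So the complement of a negligible set is residual, dense and of full measure.

**Theorem.** *Suppose that $\Gamma$ is not a circle. For all $\ell\in(0,\infty)^E$ outside a negligible set:*

1. *every eigenvalue is simple;*
2. *every eigenfunction either is non-zero at all non-Dirichlet vertices, or has support equal to a single loop.*

This contains Theorem 3.6 of Berkolaiko and Liu [4], in which the exclusion of Dirichlet vertices from part 2 is implicit.

### Previous results

For standard conditions (all $\alpha_v=0$), Friedlander [7] proved part 1 on a residual set by perturbation theory. Colin de Verdière [6] gave a shorter argument for that result, using the secular manifold and contraction of edges. Alon [1] proved both parts for standard conditions, with full measure and further conclusions, using the Kurasov–Sarnak irreducibility theorem for secular polynomials. The secular manifold relies on scale invariance, which fails for general couplings.

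For general couplings, the only proof I know is that of [4], which is still the source cited in recent work [5]. It is a double induction, on the number of edges and the number of Robin vertices, in which each part of the theorem supports the other. It treats separately trees, graphs with loops, graphs with cycles but no loops, the figure of eight, and cycles carrying non-zero couplings. It also uses strict eigenvalue interlacing and the continuous dependence of eigenpairs on the lengths.

### What is new

The contribution is a direct proof of the whole theorem, for all graphs and couplings at once. The exceptional set is fixed at the start. Both parts then follow from one identity, equation (4) below:

- Applied to a complex eigenfunction with $\int\psi^2=0$, it shows that only a circle can have a multiple eigenvalue.
- Applied to an eigenfunction that vanishes at a vertex, it produces a second eigenfunction on the support. The support must therefore be a circle, which is how the loops arise.

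The full-measure conclusion for general couplings is a by-product and is not stated in [4].

Several ingredients have precedents. The use of Sard's theorem for generic spectral properties follows Uhlenbeck [9]. Identity (4) is a form of the known Hadamard formula for edge lengths [3, 6, 7], and is proved here from scratch. Section 3 follows Friedlander's strategy of examining an eigenvalue that does not split. The displacement in Section 4 is an infinitesimal version of a vertex move in [4], which also uses the device of resetting a coupling to zero.

## 2. Differentiating an eigenfunction

We use **Sard's theorem** [8]: the critical values of a $C^\infty$ map from a second-countable manifold to $\mathbb R^n$ form a null set. A point is critical if the differential there is not surjective.

It implies that, for generic parameters, any equations that hold can be preserved to first order.

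**Lemma 1.** *Let $U\subset\mathbb R^n$ be open, and let $F_1,\dots,F_m$ be real $C^\infty$ functions on $U\times\mathbb R^d$. For all $\ell\in U$ outside a negligible set, the following holds. For every $y\in\mathbb R^d$ and every $\dot\ell\in\mathbb R^n$, there is $\dot y\in\mathbb R^d$ such that*

$$\frac{d}{ds}\Big|_{s=0}F_i(\ell+s\dot\ell,\;y+s\dot y)=0\qquad\text{for every } i\text{ with }F_i(\ell,y)=0.$$

*Proof.* For $I\subset\{1,\dots,m\}$, let $M_I$ be the set of points at which the functions $F_i$, $i\in I$, vanish and have linearly independent differentials. It is a manifold with tangent space $\bigcap_{i\in I}\ker dF_i$.

The critical points of the projection $M_I\to U$ form a closed subset of $M_I$, hence a countable union of compact sets. By Sard's theorem their image is negligible. Discard these images for all $I$.

Given a remaining $\ell$ and any $y$, consider the functions $F_i$ that vanish at $(\ell,y)$. Choose a subfamily, indexed by $I$, whose differentials at this point form a basis for the span of all their differentials. Then $(\ell,y)$ lies in $M_I$ and is not critical. So $\dot\ell$ lifts to a tangent vector $(\dot\ell,\dot y)$ of $M_I$. This vector is annihilated by the basis, and hence by the whole span. ∎

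By a *subgraph* $S$ we mean a non-empty connected union of edges of $\Gamma$, together with a coupling $\beta_v\in\{\alpha_v,0\}$ at each of its vertices. Its vertex conditions involve only the edges of $S$. There are finitely many subgraphs, and $\Gamma$ is one of them.

The next lemma describes what happens when each end $j$ is pulled outwards at speed $t_j$. The eigenvalue is not assumed to be simple.

**Lemma 2.** *For all $\ell$ outside a negligible set, the following holds. Let $f$ be an eigenfunction of a subgraph $S$ with eigenvalue $\lambda$, and put $u_j=f(j)$ and $p_j=\partial f(j)$. Assign a real number $t_j$ to each end $j$ of an edge of $S$. Then there are $\mu\in\mathbb R$ and an edgewise smooth function $h$ on $S$ with*

$$-h''=\lambda h+\mu f, \tag{2}$$

*such that the numbers*

$$\dot u_j=h(j)-t_jp_j,\qquad \dot p_j=\partial h(j)+\lambda t_ju_j, \tag{3}$$

*regarded as end values and end derivatives, satisfy the vertex conditions of $S$. Moreover, $\dot u_j=0$ whenever $u_j=0$, and*

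$$\sum_j t_j\,(p_j^2+\lambda u_j^2)=-\mu\int_S f^2. \tag{4}$$

There is no complex conjugation in (4).

*Proof.* It suffices to treat one $S$. Let $y$ consist of a real number $\lambda$ and a pair $(A_e,B_e)\in\mathbb C^2$ for each edge $e$ of $S$. Let $f_e^y$ be the solution on $\mathbb R$ of $-f''=\lambda f$ with $f(0)=A_e$ and $f'(0)=B_e$.

The end values $u_j$ and inward derivatives $p_j$ of these solutions on the intervals $[0,\ell_e]$ are smooth functions of $(\ell,y)$. The vertex conditions say that finitely many linear forms in the $u_j,p_j$, with constant coefficients, vanish. Apply Lemma 1 to the real and imaginary parts of these forms and of all the $u_j$.

Now let $\ell$ be non-exceptional, and let $y$ represent the given eigenfunction. If an edge $e$ of $S$ has the end $j$ at $0$ and the end $j'$ at $\ell_e$, set $\dot\ell_e=t_j+t_{j'}$. Set $\dot\ell_e=0$ outside $S$. Take $\dot y$ from Lemma 1, and let $\mu$ be its $\lambda$-component. Then the derivatives $\dot u_j,\dot p_j$ in the direction $(\dot\ell,\dot y)$ satisfy the vertex conditions, and $\dot u_j=0$ whenever $u_j=0$.

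To compute these derivatives on the edge $e$, put

$$g(s,x)=f_e^{\,y+s\dot y}(x+st_j),\qquad h(x)=\frac{\partial g}{\partial s}(0,x).$$

In the coordinate $x$, the ends of the deformed edge lie at $-st_j$ and $\ell_e+st_{j'}$. The chain rule and $f''=-\lambda f$ give (3). Differentiating $-g_{xx}=(\lambda+s\mu)g$ at $s=0$ gives (2).

Finally, $\sum_j(\dot u_jp_j-u_j\dot p_j)=0$. Indeed, a Dirichlet vertex contributes zero, and any other vertex $v$ contributes $\dot u\,\beta_vu-u\,\beta_v\dot u=0$, where $u$ and $\dot u$ are the common values at $v$. Substituting (3), integrating by parts and using (2), we get

$$\sum_jt_j(p_j^2+\lambda u_j^2)=\sum_j\big(h(j)\,\partial f(j)-f(j)\,\partial h(j)\big)=\int_S(fh''-hf'')=-\mu\int_Sf^2.\qquad∎$$

**The exceptional set.** From now on, fix $\ell$ such that Lemma 2 applies and the $\ell_e$ are linearly independent over $\mathbb Q$. The second requirement removes only countably many hyperplanes, so the excluded set is still negligible. It has the following consequence.

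> **(R)** The total lengths of two different non-empty sets of edges never have a rational ratio.

## 3. Simplicity

**Proposition 3.** *If a subgraph $S$ has a multiple eigenvalue $\lambda$, then $S$ is a circle. Moreover, $\lambda=k^2$ with $k>0$, and the length of $S$ is an integer multiple of $2\pi/k$.*

*Proof.* The equation and the vertex conditions are real, so there are real orthonormal eigenfunctions $f_1,f_2$ for $\lambda$. The eigenfunction $\psi=f_1+if_2$ satisfies

$$\int_S\psi^2=0.$$

Apply (4) to $\psi$. Since the $t_j$ are arbitrary, $\partial\psi(j)^2=-\lambda\,\psi(j)^2$ at every end. By uniqueness for the initial value problem, on each edge $e$ we have

$$\psi(x)=c_e\exp\big(\pm\sqrt{-\lambda}\;x\big).$$

Thus on each closed edge $\psi$ vanishes either everywhere or nowhere. Since $\psi$ is continuous and $S$ is connected, $\psi$ vanishes nowhere. In particular, $S$ has no Dirichlet vertex.

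If $\lambda\le0$, then $\psi/|\psi|$ is constant on each edge, and hence on $S$. This contradicts $\int_S\psi^2=0$. So $\lambda=k^2$ with $k>0$.

Orient each edge so that $\psi'=ik\psi$ along it. Dividing the vertex condition at $v$ by $\psi(v)$ gives

$$ik\,\big(\operatorname{outdeg}v-\operatorname{indeg}v\big)=\beta_v.$$

The left side is imaginary and the right side is real, so both vanish.

A directed graph with equal in-degree and out-degree at every vertex is an edge-disjoint union of directed cycles. (Follow edges until a vertex repeats, remove the resulting cycle, and continue.) Since $\psi$ returns to its value around each of these cycles, each has length in $(2\pi/k)\mathbb Z$. By (R) there is only one. So $S$ is a single cycle with all couplings zero. ∎

Taking $S=\Gamma$ with its original couplings proves part 1 of the theorem.

## 4. Non-vanishing

Let $f$ be an eigenfunction of $\Gamma$, with eigenvalue $\lambda$, that vanishes at some non-Dirichlet vertex. By part 1 we may take $f$ real. Let $S$ be its support, the union of the edges on which $f\not\equiv0$. We must show that $S$ is a loop.

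**Passing to the support.** Restricting $f$ to a component of $S$ and extending by zero gives an eigenfunction of $\Gamma$. So $S$ is connected, by part 1.

There is a non-Dirichlet vertex $v$ of $S$ with $f(v)=0$. If $S=\Gamma$, this is our assumption. Otherwise, take a vertex of $S$ that meets an edge outside $S$. It is a zero of $f$, and it is not Dirichlet because its degree is at least two.

Give $S$ the couplings $\beta_v=0$ and $\beta_w=\alpha_w$ for $w\ne v$. Since $f(v)=0$, the restriction of $f$ is an eigenfunction of this subgraph. At the ends $j$ of $S$ at $v$ we have

$$u_j=0,\qquad p_j\neq0,\qquad \sum_{j\text{ at }v}p_j=0.$$

Here $p_j\ne0$ because otherwise $f$ would vanish identically on that edge.

**A second eigenfunction.** Apply Lemma 2 with $t_j=1/p_j$ at these ends and $t_j=0$ at all others. Identity (4) becomes

$$-\mu\int_Sf^2=\sum_{j\text{ at }v}p_j=0.$$

As $f$ is real and non-zero, $\mu=0$. Hence $-h''=\lambda h$.

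At the vertices other than $v$, formula (3) reads $\dot u_j=h(j)$ and $\dot p_j=\partial h(j)$, so $h$ satisfies the vertex conditions there. At $v$ we have $\dot u_j=0$ and $\sum\dot p_j=0$, which by (3) say that

$$h(j)=1\quad\text{for every end }j\text{ at }v,\qquad\sum_{j\text{ at }v}\partial h(j)=0.$$

So $h$ is an eigenfunction of $S$ with $h(v)=1$, whereas $f(v)=0$. Therefore $\lambda$ is a multiple eigenvalue of $S$.

**The support is a loop.** By Proposition 3, $S$ is a cycle and $\alpha_w=0$ at all its vertices $w\neq v$. Also $\lambda=k^2>0$, and the length of $S$ lies in $(2\pi/k)\mathbb Z$. Consequently $f=A\sin kx$ on $S$, where $A\ne0$ and $x$ is arc length from $v$ around the cycle.

Suppose a vertex $w\ne v$ of $S$ met an edge outside $S$. Then $f(w)=0$, so the arc from $v$ to $w$ would have length in $(\pi/k)\mathbb Z$. The same is true of $S$ itself, contradicting (R).

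Thus every vertex of $S$ other than $v$ has degree two in $\Gamma$ and coupling zero. So $S$ is a loop, which proves part 2 and completes the proof of the theorem. ∎

## References

[1] L. Alon, *Generic Laplace eigenfunctions on metric graphs*, arXiv:2203.16111.

[2] G. Berkolaiko and P. Kuchment, *Introduction to Quantum Graphs*, Mathematical Surveys and Monographs 186, American Mathematical Society, 2013.

[3] G. Berkolaiko and P. Kuchment, *Dependence of the spectrum of a quantum graph on vertex conditions and edge lengths*, arXiv:1008.0369.

[4] G. Berkolaiko and W. Liu, *Simplicity of eigenvalues and non-vanishing of eigenfunctions of a quantum graph*, J. Math. Anal. Appl. 445 (2017), 803–818; arXiv:1601.06225.

[5] J. Breuer and N. Y. Levi, *The point spectrum of periodic quantum trees*, arXiv:2603.08362.

[6] Y. Colin de Verdière, *Semi-classical measures on quantum graphs and the Gauß map of the determinant manifold*, Ann. Henri Poincaré 16 (2015), 347–364; arXiv:1311.5449.

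[7] L. Friedlander, *Genericity of simple eigenvalues for a metric graph*, Israel J. Math. 146 (2005), 149–156.

[8] A. Sard, *The measure of the critical values of differentiable maps*, Bull. Amer. Math. Soc. 48 (1942), 883–890.

[9] K. Uhlenbeck, *Generic properties of eigenfunctions*, Amer. J. Math. 98 (1976), 1059–1078.
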